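\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cg}{\mathfrak g}
\newcommand{\ce}{\mathfrak e}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ck}{\mathfrak k}
\newcommand{\en}{\mathfrak{en}}
\newcommand{\Id}{{\bf 1}}
\newcommand{\XX}{{\bf X}}
\newcommand{\mm}{{\bf m}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\spt}{\operatorname{spt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
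\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}

\title{\bf Blow-ups of sets of finite perimeter\\ at arbitrary points of sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the blow-up theorem for sets of finite perimeter to hold at a given point of a sub-Riemannian manifold, with a given normal. The step is arbitrary, the rank may vary and the tangent cone need not be a group. When the tangent cone is a Carnot group, the condition is algebraic, and it is equivalent to the existence of the perimeter density. In a Carnot group where it fails, the blow-up can diverge on a subset of the reduced boundary of full Hausdorff dimension. We also prove that a generic distribution of rank $m$ in dimension $n>m$ satisfies the blow-up theorem at all points if and only if $6(n-1)\le m(m^2-4)$.
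\end{abstract}

\tableofcontents

\section{Introduction}

De Giorgi's blow-up theorem \cite{DG} is a pointwise statement: at \emph{every} point of the reduced boundary, the rescalings of a set of finite perimeter converge to a halfspace. Franchi, Serapioni and Serra Cassano \cite{FSSC} proved it in Carnot groups of step 2, and showed that it fails in the Engel group. Ambrosio, Ghezzi and Magnani \cite[Theorem~4.2]{AGM} carried it to sub-Riemannian manifolds. They proved that the rescaled sets converge to a vertical halfspace, and that the density
\begin{equation}\label{density}
\lim_{r\downarrow0}\frac{P_E(B_r(p))}{\mm(B_r(p))/r}
\end{equation}
of the perimeter exists, under two assumptions on the point $p$. The tangent cone has to be a Carnot group, and its step has to be 2.

Later progress concerns mainly Carnot groups. Bellettini and Le Donne \cite{BLD} showed that all sets with a given constant normal are halfspaces exactly when a certain semigroup is dense in a halfspace. They also found a set with non-unique blow-up in the free group of rank 2 and step 3. Marchi \cite{Mar} and Le Donne and Moisala \cite{LDM} gave sufficient algebraic conditions in arbitrary step, and \cite{LDM} characterizes the groups of step 3 in which all sets with constant normal are halfspaces. Recently Verzellesi \cite{V}, improving on \cite{AKL}, proved that in every Carnot group the blow-up is a halfspace at \emph{almost} every point.

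Our aim is to remove both assumptions of \cite{AGM} from the pointwise theorem, and to replace them by a condition which is also necessary. Fix a point $p$ and a normal $\nu$. In the nilpotent approximation at $p$, consider the horizontal curves from the origin whose control has nonnegative component along $\nu$. Let $O^+$ be the interior of the set of their endpoints, and let $O^-$ be the analogous set for $-\nu$. Theorem~\ref{main} states that the blow-up converges for all sets having $p$ in their reduced boundary, with normal $\nu$, if and only if
\begin{equation}\label{crit}
O^+\cup O^-\ \text{ is dense.}
\end{equation}
In this case the limit is always $O^+$, and the density \eqref{density} exists. At singular points this limit need not be a vertical halfspace (Example~\ref{exgrushin}).

We then make \eqref{crit} explicit. If the tangent cone is a Carnot group, of any step, it holds exactly when a subalgebra $\ce_\nu$, computed in finitely many steps by taking brackets and convex hulls, contains all commutators. It is then also equivalent to the existence of \eqref{density} for all sets. Thus flatness, convergence and existence of the density are three equivalent statements. If they fail in a Carnot group of homogeneous dimension $Q$, the blow-up may diverge on a subset of the reduced boundary of dimension $Q-1$ (Theorem~\ref{dimension}). So the null set in \cite{V} admits no better dimension bound.

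Without a group structure, we show that the blow-up is always a vertical halfspace in step 2, and we give a criterion in terms of brackets for distributions of step 3. In high step no criterion given by polynomial inequalities can replace \eqref{crit} (Example~\ref{exellipse}).

As an application, we find the exact range of dimensions in which the conclusions of \cite{AGM} hold at all points of a generic distribution of rank $m<n$ (Theorem~\ref{generic}). It is
\begin{equation}\label{range}
6(n-1)\le m(m^2-4).
\end{equation}
For $m=10$ this means $n\le161$, whereas no point can have step 2 if $n>55$.

The proof of the necessity of \eqref{crit} has two ingredients. First, every nontrivial discretely self-similar set with constant normal in the tangent cone is a blow-up of a set in the manifold. Second, if \eqref{crit} fails, there is an open set which cannot be reached from its very small or very large dilates. This lets us build self-similar sets which are not cones. Several tools come from earlier work. The use of semigroups is taken from \cite{BLD,LDM}. The procedure defining $\ce_\nu$ is the saturation procedure of control theory and Lie semigroup theory \cite{JK,HHL}. It is used in \cite{AKL,LDM} to find invariant directions, and what we add is that it finds all of them. The uniqueness argument in Section~\ref{sec:dens} is of the kind used in \cite{RT}.

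Section~\ref{sec:prel} fixes the notation and recalls what we need from \cite{AGM}. In Section~\ref{sec:cones} we study the cones $O^\pm$ and give examples. The three theorems are stated and proved in Section~\ref{sec:blowup}.

\section{Preliminaries}\label{sec:prel}

\subsection{Basic notation}

Let $M$ be an oriented manifold of dimension $n\ge2$, with a smooth positive measure $\mm$ and a sub-Riemannian structure in the sense of \cite{AGM}. Locally the structure is given by an orthonormal frame $X_1,\dots,X_m$ of smooth bracket generating vector fields, which may be linearly dependent. For $c\in\R^m$ we write $X_c=\sum c_iX_i$. We denote by $\cD^l(p)$ the span at $p$ of the brackets of length at most $l$, and by $B_r(p)$ the Carnot--Carath\'eodory ball.

A set $E$ has locally finite perimeter if $\XX\Id_E=(D_{X_1}\Id_E,\dots,D_{X_m}\Id_E)$ is a Radon measure. In this case we write $\XX\Id_E=\nu_E^*P_E$, where $P_E=|\XX\Id_E|$. Convergence of sets means $L^1_{\rm loc}$ convergence of their characteristic functions, and $|A|$ is the Lebesgue measure of $A$.

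\subsection{The nilpotent approximation}

We refer to \cite[Section~3]{AGM} for the following facts. Fix privileged coordinates $z_1,\dots,z_n$ centered at $p$, with weights $1=w_1\le\dots\le w_n=k_p$. The integer $k_p$ is the step at $p$. Set $Q=\sum w_j$, $B_r=B_r(p)$, and $\delta_rz=(r^{w_1}z_1,\dots,r^{w_n}z_n)$ for $r\neq0$. A \emph{cone} is a set invariant under all $\delta_r$ with $r>0$. We normalize $\mm$ to have density $1$ at the origin.

As $r\downarrow0$, the fields $X_i^r=r(\delta_{1/r})_*X_i$ converge locally uniformly to polynomial fields $\wh X_i$. These define a homogeneous distance $\wh d$, whose balls around the origin we denote by $\wh B_r$. For every $\eps>0$ we have $\wh B_{1-\eps}\subset\delta_{1/r}B_r\subset\wh B_{1+\eps}$ when $r$ is small.

The $\wh X_i$ generate a stratified Lie algebra $\cg=V_1\oplus\dots\oplus V_{k_p}$, and the fields in $V_l$ are homogeneous of order $-l$. The corresponding Carnot group $\G$ acts on $\R^n$ on the right, $z\cdot\exp Y$ being the time one flow of $Y$ from $z$. The action is transitive, it preserves Lebesgue measure, and $\delta_r(z\cdot g)=\delta_rz\cdot\delta_rg$. It has the triangular form
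\begin{equation}\label{triang}
(z\cdot g)_j=z_j+c_j(g;z_1,\dots,z_{j-1}).
\end{equation}
A closed subgroup of $\G$ which is a cone is connected, so it is the exponential of a graded subalgebra. In particular the stabilizer of $0$ is $\exp\ck$, where $\ck=\{Y\in\cg\mid Y(0)=0\}$. We say that \emph{the tangent cone is a Carnot group} if $\ck=\{0\}$, which is the assumption $\mathcal G_p=\{{\rm Id}\}$ of \cite{AGM}. In that case we identify $\R^n$ with $\G$.

\subsection{Reduced boundary}

Let $\nu\in\R^m$ be a unit vector. We denote by $\cR(p,\nu)$ the class of sets of finite perimeter near $p$ which have $p$ in their reduced boundary, as defined in \cite{AGM}, with dual normal $\nu$. We have $P_E-D_{X_\nu}\Id_E=\frac12|\nu_E^*-\nu|^2P_E$. Hence, by the relative isoperimetric inequality, $E\in\cR(p,\nu)$ if and only if, for some $c>0$ and as $r\downarrow0$,
\begin{equation}\label{red}
\begin{gathered}
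\min\{\mm(B_r\cap E),\mm(B_r\setminus E)\}\ge cr^Q,\qquad P_E(B_r)=O(r^{Q-1}),\\
(P_E-D_{X_\nu}\Id_E)(B_r)=o(r^{Q-1}).
\end{gathered}
\end{equation}
A Borel set $F\subset\R^n$ has \emph{constant normal} $\nu$ if $\wh\XX\Id_F=\nu\mu_F$ for a nonnegative Radon measure $\mu_F$, possibly zero. Equivalently, up to null sets,
\begin{equation}\label{mon}
F\cdot\exp\wh X_c\subset F\qquad\text{whenever }\langle c,\nu\rangle\ge0.
\end{equation}
If such sets $F_k$ converge to $F$, then $F$ has constant normal $\nu$ and $\mu_{F_k}\to\mu_F$ weakly. The next result is the part of \cite[Theorem~4.2]{AGM}, and of its proof, which needs no assumption on $p$.

\begin{proposition}\label{agm}
Let $E\in\cR(p,\nu)$. The sets $E_r=\delta_{1/r}E$ are relatively compact as $r\downarrow0$. If $E_{r_i}\to F$ with $r_i\downarrow0$, then $F$ has constant normal $\nu$, $0\in\spt\mu_F$, and $r_i^{1-Q}(\delta_{1/r_i})_\#P_E\to\mu_F$ weakly. In particular $r_i^{1-Q}P_E(B_{Rr_i})\to\mu_F(\wh B_R)$ for all but countably many $R>0$.
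\end{proposition}

\section{Attainable cones}\label{sec:cones}

Let $S$ be the interior of the subsemigroup of $\G$ generated by the elements $\exp\wh X_c$ with $\langle c,\nu\rangle\ge0$. By Krener's theorem \cite[Theorem~8.1]{AS}, $S$ is dense in this semigroup, so it accumulates at the identity. Moreover $S$ is a semigroup and a cone, and $S^{-1}=\delta_{-1}S$. Since $S$ is open, both $S\ol S$ and $\ol SS$ are contained in $S$. We define the open cones
$$
O^+=0\cdot S,\qquad O^-=0\cdot S^{-1}=\delta_{-1}O^+.
$$
We call a set \emph{monotone} if it satisfies \eqref{mon} with no exceptional null set. Every set of the form $A\cdot S$ is monotone. So are unions, intersections and positive dilates of monotone sets.

\begin{definition}
The pair $(p,\nu)$ is of \emph{type I} if $O^+=\R^n$. It is of \emph{type II} if $O^+\ne\R^n$ and $O^+\cup O^-$ is dense. It is of \emph{type III} if $O^+\cup O^-$ is not dense.
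\end{definition}

The following lemma adapts to our setting results proved for groups in \cite{BLD}. By (i), $O^+$ is the interior of the attainable set, as stated in the introduction.

\begin{lemma}\label{cone}
(i) $O^+$ is the interior of its closure, and $|\partial O^+|=0$.

(ii) If $F$ has constant normal $\nu$ and $0\in\spt\mu_F$, then $O^+\subset F\subset\R^n\setminus O^-$ up to null sets.
\end{lemma}

\begin{proof}
(i) If $z$ is interior to $\ol{O^+}$, the open set $z\cdot S^{-1}$, which accumulates at $z$, meets $O^+$. Hence $z\in O^+\cdot S\subset O^+$. If $z\in\ol{O^+}$ and $g\in S$, the neighborhood $z\cdot gS^{-1}$ of $z$ meets $O^+$. Hence $\ol{O^+}\cdot g\subset O^+$. Letting $g$ tend to the identity, we get $|\ol{O^+}\setminus O^+|=0$.

(ii) By \eqref{mon} and Fubini's theorem, for a.e.\ $z\in F$ we have $z\cdot g\in F$ for a.e.\ $g\in S$. As $g\mapsto z\cdot g$ is a submersion, this gives $|z\cdot S\setminus F|=0$. Since $0\in\spt\mu_F$, there are such points $z_k\to0$. Write $z_k=0\cdot g_k$ with $g_k$ tending to the identity. For $g\in S$ and large $k$ we have $g_k^{-1}g\in S$, so $O^+\subset\bigcup_kz_k\cdot S$. This proves the first inclusion. The second follows by applying it to $\R^n\setminus F$ and $-\nu$.
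\end{proof}

\subsection{Invariant directions}

The closed subgroup $\EE=\ol S\cap\ol S^{-1}$ satisfies $S\EE=S$ and $S^{-1}\EE=S^{-1}$. It can be computed as follows. Let $\ce_0$ be the subalgebra generated by $\{\wh X_c\mid c\perp\nu\}$. Given $\ce_i$, let $\cc_i$ be the closed convex cone, in the linear sense, generated by
$$
\ce_i\cup\{e^{\ad Y}\wh X_\nu\mid Y\in\ce_i\},
$$
and let $\ce_{i+1}$ be the subalgebra generated by $\cc_i\cap-\cc_i$. After at most $\dim\cg$ steps these sequences become constant. We denote their final terms by $\ce_\nu$ and $\cc$. Both are invariant under dilations and under $\Ad(\exp\ce_\nu)$, and $\cc\cap-\cc=\ce_\nu$.

\begin{proposition}\label{edge}
$\EE=\exp\ce_\nu$.
\end{proposition}

\begin{proof}
Write $\EE=\exp\mathfrak h$ with $\mathfrak h$ graded. By the Trotter formula, the set $\{Y\mid\exp(\R_+Y)\subset\ol S\}$ is a closed convex cone. It is invariant under $\Ad\EE$, and its largest linear subspace is $\mathfrak h$. By induction it contains every $\cc_i$, so $\ce_\nu\subset\mathfrak h$.

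Let $\mathfrak n$ be a graded complement of $\ce_\nu$. The map $q\mapsto\exp q\exp\ce_\nu$ from $\mathfrak n$ to $\G/\exp\ce_\nu$ is a diffeomorphism near $0$ and commutes with dilations, so it is a global diffeomorphism. Let $\pi:\G\to\mathfrak n$ be the resulting projection. The convex cone $d\pi(\cc)$ is closed and contains no line. Hence there is a linear form $\ell$ with $\ell(v)\ge2|v|$ on it.

Let $\gamma$ be a concatenation of integral curves of fields $\wh X_c$ with $\langle c,\nu\rangle\ge0$, starting at the identity. Write $\gamma=\exp(q)h$, with $q=\pi\circ\gamma$ and $h\in\exp\ce_\nu$. Then $\dot q$ is the image of $d\pi(\Ad_h\wh X_c)\in d\pi(\cc)$ under the differential of the left action of $\exp q$. So there is a closed homogeneous ball $B\subset\mathfrak n$ around $0$, independent of $\gamma$, such that
$$
\ell(\dot q)\ge|\dot q|\qquad\text{whenever }q\in B.
$$
If $q$ is not constant, dilate $\gamma$ so that $q$ stays in $B$ and touches $\partial B$. At the endpoint of the dilated curve, $\ell$ is at least the length of this curve, hence at least $c_0=\min_{\partial B}|\cdot|>0$. Therefore $\pi(S)$ is contained in the closed set
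$$
\Gamma=\{0\}\cup\bigcup_{\lambda>0}\delta_\lambda\big(B\cap\{\ell\ge c_0\}\big),
$$
and so is $\pi(\ol S)$. If $\mathfrak h\neq\ce_\nu$, there is a homogeneous $Z\ne0$ in $\mathfrak h\cap\mathfrak n$. Then $\pm Z\in\Gamma$, so both $\ell(Z)$ and $\ell(-Z)$ are positive, which is absurd.
\end{proof}

Let $z'\in\cD^1(p)$ be the component of weight one of $z$, and set
$$
H_\nu=\{z\in\R^n\mid z'=X_c(0)\text{ for some $c$ with }\langle c,\nu\rangle>0\}.
$$
If $\nu$ is orthogonal to $\{c\mid X_c(p)=0\}$, this is the vertical halfspace with normal $X_\nu(p)$. Otherwise $H_\nu=\R^n$. In both cases $O^+\subset H_\nu$, and the two sets have the same image under $z\mapsto z'$.

\begin{corollary}\label{flat}
If $\{Y(0)\mid Y\in\ce_\nu\}$ contains $\partial_j$ whenever $w_j\ge2$, then $O^+=H_\nu$. This is the case if $\ce_\nu\supset[\cg,\cg]$, and in particular for every $\nu$ if $k_p\le2$.
\end{corollary}

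\begin{proof}
Since $\ce_\nu$ is graded, for $w_j\geq2$ it contains a field of the form $\partial_j+\sum_{w_i>w_j}a_i(z)\partial_i$. The flows of these fields preserve $O^+$, and they act transitively on the fibers of $z\mapsto z'$. Hence $O^+=H_\nu$. If $k_p\le2$ and $c\perp\nu$, then $\cc_0$ contains the line $\wh X_\nu+\R[\wh X_c,\wh X_\nu]$. Thus $[\wh X_c,\wh X_\nu]\in\ce_1$, and $V_2\subset\ce_1$.
\end{proof}

\subsection{Distributions of step 3}

In this subsection $X_1(p),\dots,X_m(p)$ are linearly independent. Let $\cE$ be the set of trilinear forms on $\R^m$ of the type
\begin{equation}\label{engel}
\eta(a,b,c)=\sum_{i=1}^d\beta_i(a)\,\big(\beta_i(b)\alpha(c)-\beta_i(c)\alpha(b)\big),
\end{equation}
where $d\ge1$ and $\alpha,\beta_1,\dots,\beta_d$ are linearly independent linear forms. We call $\lambda\in T_p^*M$ an \emph{Engel covector} if it annihilates $\cD^2(p)$ and the form $\lambda([X_a,[X_b,X_c]])$ belongs to $\cE$. This notion depends only on the distribution, and not on the frame or on the metric.

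The Engel-type algebra $\en^d$ of \cite{LDM} is spanned by the following fields on $\R^{d+2}$:
$$
X=\partial_t+\tfrac12|y|^2\partial_z,\qquad Y_i=\partial_{y_i},\qquad T_i=y_i\partial_z,\qquad Z=\partial_z.
$$
Its center is $\R Z$. The triple brackets of the fields $\alpha(c)X+\sum\beta_i(c)Y_i$ equal $\eta(a,b,c)Z$. By \cite[Theorem~1.2]{LDM}, if $\cg$ has step at most 3 and no $\en^d$ is a quotient of $\cg$, then $\ol S\supset[\G,\G]$ for every $\nu$.

\begin{proposition}\label{step3}
If there is an Engel covector at $p$, then $(p,\nu)$ is of type III for some $\nu$. If there is none and $k_p\le3$, then $O^+=H_\nu$ for every $\nu$.
\end{proposition}

\begin{proof}
Modulo $\cD^2(p)$, the triple brackets of the $X_c$ and of the $\wh X_c$ agree at the origin. Given an Engel covector $\lambda$, map the free Lie algebra on $\R^m$ onto $\en^d$ by $c\mapsto\alpha(c)X+\sum\beta_i(c)Y_i$. The relations of $\cg$ form a graded ideal, whose part of degree 3 is mapped to zero. The image of this ideal is therefore an ideal of $\en^d$ which meets the center trivially, so it vanishes. We obtain a surjection $\Pi:\cg\to\en^d$, with $\Pi Y=\lambda(Y(0))Z$ for $Y\in V_3$.

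As $\ck\cap V_1=\{0\}$, the algebra $\Pi\ck$ lies in the span of the $T_i$, which vanish at $0$. Hence $0\cdot g\mapsto0\cdot\Pi(g)$ is a well defined continuous surjection of $\R^n$ onto $\R^{d+2}$. For $\nu=\alpha/|\alpha|$ it maps $O^\pm$ into $\{\pm t\ge0,\ \pm z\ge0\}$. So the preimage of $\{tz<0\}$ misses $O^+\cup O^-$.

Now let $k_p\le3$. Evaluation at $0$ identifies $V_3$ with $T_pM/\cD^2(p)$. A surjection $\cg\to\en^d$ induces a graded one, by passing to the lower central series, and its restriction to $V_3$ is an Engel covector. So if there is no such covector, then $\EE\supset[\G,\G]$. We conclude by Proposition~\ref{edge} and Corollary~\ref{flat}.
\end{proof}

\subsection{Examples}

\begin{example}[{\it A non-vertical cone of type II}]\label{exgrushin}
Take $X_1=\partial_x$ and $X_2=x^2\partial_y$ on $\R^2$, with $p=0$ and $\nu_2\ne0$. The function $\tau=\nu_2y+\nu_1x^3/3$ satisfies $\XX\tau=x^2\nu$. Its level sets are the orbits of $\nu_2X_1-\nu_1X_2$. Hence $O^\pm=\{\pm\tau>0\}$.
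\end{example}

\begin{example}[{\it The type depends on arbitrarily long brackets}]
Let $\G$ be the Carnot group of step $2k+1$ whose Lie algebra is generated by
$$
X=\partial_t+\sum_{i<k}x_i\partial_{x_{i+1}}+x_k^2\partial_z,\qquad Y=\partial_{x_1}.
$$
The normal $X$ is of type III, since $t$ and $z$ are both nondecreasing. In the quotient by the last layer $\R\partial_z$, the ideal generated by $Y$ is abelian. There it coincides with $\ce_\nu$, so the same normal is of type II.
\end{example}

\begin{example}[{\it The type is not a semialgebraic condition}]\label{exellipse}
Integral inequalities are a familiar obstruction to controllability, see for instance \cite{BM}. We use one whose best constant is the length of an ellipse. For $a,b,K>0$ and $\xi,v\in\R^2$, let
$$
L(\xi,v)=K(\xi\cdot v)^2+(\xi\wedge v)^2-2b|\xi|^2\,\xi\wedge v+|\xi|^2(\xi_1^2+a^2\xi_2^2).
$$
Give the coordinates $(t,y_1,y_2,x_1,x_2,z)$ of $\R^6$ the weights $(1,1,1,2,2,9)$, and set
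$$
X_0=\partial_t+y\cdot\partial_x+L(x,ty+x/4)\,\partial_z,\qquad X_1=\partial_{y_1},\qquad X_2=\partial_{y_2}.
$$
These fields are homogeneous of order $-1$. They are bracket generating, because $[X_1,[X_1,X_0]]=2t^2(Kx_1^2+x_2^2)\partial_z$ and further brackets differentiate this coefficient. So they coincide with their nilpotent approximation at $p=0$. Take $\nu=(1,0,0)$, and put
$$
q(\theta)=(\cos^2\theta+a^2\sin^2\theta)^{1/2},\qquad \bar q(a)=\frac1{2\pi}\int_0^{2\pi}q\,d\theta.
$$
For $\xi=re^{i\theta}$ and $v=(\sigma+i\omega)\xi$ we have $L=r^4(K\sigma^2+\omega^2-2b\omega+q^2)$.

Suppose $b>\bar q(a)$. A smooth curve $x(t)$ vanishing near $t=0$ determines an admissible trajectory with $y=\dot x$. In terms of $s=\log t$ and $\xi=t^{1/4}x$, the increment of $z$ is $\int L(\xi,\xi')\,ds$. One turn of the unit circle with $\theta'=\pm q(\theta)$ contributes $4\pi(\bar q\mp b)$. Making many turns, we find compactly supported curves $\xi$ for which the integral has either sign. Multiplying $\xi$ by constants, we obtain every real value. We can translate the support towards $s=-\infty$ and afterwards steer $(x,y)$ freely. Hence $O^+=\{t>0\}$, and the type is II.

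Suppose $c=b/\bar q(a)<1$. Choose a periodic $\psi$ with $\psi'=2(cq-b)$, and set $\Phi(\xi)=r^4\psi(\theta)$. Then
$$
L(\xi,v)-\nabla\Phi(\xi)\cdot v=r^4\big(K\sigma^2-4\psi\sigma+(\omega-cq)^2+(1-c^2)q^2\big),
$$
which is nonnegative if $K$ is large. By Euler's identity, $\tau=z-t\Phi(x)$ then satisfies $X_0\tau\ge0$ and $X_1\tau=X_2\tau=0$. So $O^\pm$ miss $\{t\tau<0\}$, and the type is III.

Thus $\bar q(a)$ is the supremum of the $b$ for which the type is III for some $K$. If the parameters of type III formed a semialgebraic set, then $\bar q''$ would be a semialgebraic function. But $\bar q''(a)=\frac1{2\pi}\int q^{-3}\sin^2\theta\cos^2\theta\,d\theta$ is comparable to $\log(1/a)$ as $a\downarrow0$, which excludes this.
\end{example}

\section{The blow-up theorem}\label{sec:blowup}

We work in the following setting:
\begin{itemize}
\item[(A1)] $p$ is any point of $M$, and $\nu\in\R^m$ is any unit vector;
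\item[(A2)] sets are read in privileged coordinates at $p$, and $E_r=\delta_{1/r}E$.
\end{itemize}

\begin{theorem}\label{main}
Under (A1) and (A2), the following properties hold.
\begin{itemize}
\item[(a)] If $(p,\nu)$ is of type I, then $\cR(p,\nu)$ is empty.
\item[(b)] If $(p,\nu)$ is of type II, then $\cR(p,\nu)$ is not empty. For every $E\in\cR(p,\nu)$ we have $E_r\to O^+$ as $r\downarrow0$, and
$$
\lim_{r\downarrow0}\frac{P_E(B_r(p))}{\mm(B_r(p))/r}=\frac{\mu_{O^+}(\wh B_1)}{|\wh B_1|}.
$$
\item[(c)] If $(p,\nu)$ is of type III, there is $E\in\cR(p,\nu)$ such that $\mm(E\cap B_r(p))/\mm(B_r(p))$ has no limit as $r\downarrow0$. In particular $E_r$ does not converge.
\end{itemize}
Moreover, if the tangent cone is a Carnot group and $H_\nu\neq\R^n$, the following are equivalent:
\begin{itemize}
\item[(i)] $\ce_\nu\supset[\cg,\cg]$;
\item[(ii)] $E_r\to H_\nu$ for every $E\in\cR(p,\nu)$;
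\item[(iii)] $E_r$ converges for every $E\in\cR(p,\nu)$;
\item[(iv)] the density \eqref{density} exists for every $E\in\cR(p,\nu)$.
\end{itemize}
\end{theorem}

\begin{remark}
All sets in $\cR(p,\nu)$ blow up to a vertical halfspace if and only if $O^+=H_\nu$. By Corollary~\ref{flat}, the conclusions of \cite[Theorem~4.2]{AGM} therefore hold whenever $k_p=2$, even if the tangent cone is not a group. This covers the singular line of the Grushin plane.
\end{remark}

\begin{remark}
We leave open whether (iv) implies (iii) when the tangent cone is not a group. At such points our necessity result concerns the convergence of $E_r$ and the volume density.
\end{remark}

\begin{theorem}\label{generic}
Let $2\le m<n$, and assume that $M$ carries distributions of rank $m$. Give the space of such distributions the Whitney $C^\infty$ topology.
\begin{itemize}
\item[(a)] If $6(n-1)\le m(m^2-4)$, there is an open dense set of bracket generating distributions with the following property. For every metric and every set of locally finite perimeter, at every point of the reduced boundary the blow-up converges to a vertical halfspace and the density \eqref{density} exists.
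\item[(b)] If $6(n-1)>m(m^2-4)$, there is a nonempty open set of distributions which have an Engel covector at some point. Each bracket generating distribution in this set admits, for every metric, a set whose blow-up diverges at a point of its reduced boundary.
\end{itemize}
\end{theorem}

\begin{theorem}\label{dimension}
Let $M=\G$ be a Carnot group, and let $\nu$ be of type III. There are a set $E$ of locally finite perimeter and a compact set $\Sigma$ of Hausdorff dimension $Q-1$ such that, for every $p\in\Sigma$, we have $E\in\cR(p,\nu)$ and $\delta_{1/r}(p^{-1}E)$ does not converge as $r\downarrow0$.
\end{theorem}

Statements (a) and (b) of Theorem~\ref{main} are proved in Section~\ref{sec:real}, statement (c) in Section~\ref{sec:sep}, and the equivalences in Section~\ref{sec:dens}. The other two theorems are proved in Sections~\ref{sec:gen} and \ref{sec:dim}.

\subsection{Self-similar sets are blow-ups}\label{sec:real}

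A set with constant normal may have infinite Euclidean perimeter \cite{BLD}, so we cannot simply copy it into $M$. We smooth it at each scale instead.

\begin{lemma}\label{real}
Let $F$ have constant normal $\nu$, with neither $F$ nor its complement negligible. Assume that $\delta_\Lambda F=F$ for some $\Lambda>1$, and set $r_j=\Lambda^{-j}$. Then there is $E\in\cR(p,\nu)$ with $E_{r_j}\to F$.
\end{lemma}

\begin{proof}
Let $N$ be a homogeneous norm which is smooth outside the origin, and set $K=\{1\le N\le\Lambda^2\}$. Let $u_\eps=\Id_F*\rho_\eps$ be Euclidean mollifications. Friedrichs' commutator lemma (see \cite[Section~2.3]{AGM}) gives $\wh\XX u_\eps-\nu\,\mu_F*\rho_\eps\to0$ in $L^1(K)$. Hence $\int_K|\wh\XX u_\eps|$ is bounded, and $\int_K(|\wh\XX u_\eps|-\wh X_\nu u_\eps)\to0$. By the coarea formula and Sard's theorem, we find smooth superlevel sets $F_k$ of functions $u_{\eps_k}$, at levels in $(1/4,3/4)$, such that $F_k\to F$ and
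\begin{equation}\label{excess}
\sup_k|\wh\XX\Id_{F_k}|(K)<\infty,\qquad\big(|\wh\XX\Id_{F_k}|-D_{\wh X_\nu}\Id_{F_k}\big)(K)\to0.
\end{equation}
Passing to a subsequence, we can choose $\rho\in(1,\Lambda)$ such that the traces of $\Id_{F_k}$ on the boundary of $A=\{\rho<N\le\Lambda\rho\}$ converge to $\Id_F$ in $L^1(\partial A,\cH^{n-1})$. Let $k(j)\to\infty$ so slowly that
\begin{equation}\label{slow}
\cH^{n-1}(K\cap\partial F_{k(j)})\,\max_i\sup_K|X_i^{r_j}-\wh X_i|\to0.
\end{equation}
For $j_0$ large, define
$$
E=\bigcup_{j\ge j_0}\delta_{r_j}(F_{k(j)}\cap A).
$$
Then $E_{r_j}\to F$, which gives the volume bound in \eqref{red}.

Outside the origin, $E$ has locally finite Euclidean perimeter. The essential boundary of $E_{r_j}$ in $A$ consists of a part of $\partial F_{k(j)}$ and of a subset of $\partial A$. The $\cH^{n-1}$ measure of the latter tends to zero, because $\delta_\Lambda F=F$. Hence \eqref{excess} and \eqref{slow} give, after scaling back,
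$$
P_E(\delta_{r_j}A)=O(r_j^{Q-1}),\qquad(P_E-D_{X_\nu}\Id_E)(\delta_{r_j}A)=o(r_j^{Q-1}).
$$
The origin does not contribute to $\XX\Id_E$. Indeed $Q\ge2$, and a cutoff function at scale $r$ has horizontal gradient of $L^1$ norm $O(r^{Q-1})$. Summing over $j$, we obtain the remaining conditions in \eqref{red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
Let $E\in\cR(p,\nu)$, and let $F$ be a limit point of $E_r$. By Proposition~\ref{agm} and Lemma~\ref{cone}, $O^+\subset F\subset\R^n\setminus O^-$ up to null sets. In type I this is impossible. In type II the set $O^+\cup O^-$ has full measure, by Lemma~\ref{cone}(i), so $F=O^+$ and the whole family converges. Since $\mu_{O^+}(\wh B_R)=R^{Q-1}\mu_{O^+}(\wh B_1)$, Proposition~\ref{agm} also gives the density.

Finally, if $O^+$ meets $O^-$, then $0\in O^+$ and so $O^+=\R^n$. Thus in type II the two cones are disjoint, and Lemma~\ref{real} applied to $O^+$ shows that $\cR(p,\nu)$ is not empty.
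\end{proof}

\subsection{Separation of scales}\label{sec:sep}

In this subsection $(p,\nu)$ is of type III.

\begin{lemma}\label{sep}
There is a nonempty open set $U\subset\R^n$ such that $U\cap\delta_\lambda(U\cdot S)=\emptyset$ whenever $|\log\lambda|$ is large enough.
\end{lemma}

\begin{proof}
Let $\pi_j$ be the projection on the first $j$ coordinates, and let $O_j^\pm=\pi_j(O^\pm)$. These are open cones, so their boundaries are nowhere dense. We can therefore choose $a\notin O^+\cup O^-$ such that $\pi_j(a)\notin\partial O_j^+\cup\partial O_j^-$ for all $j$.

Let $j$ be the least index with $\pi_j(a)\notin O_j^+$. By minimality, $\pi_j(a)\in O_j^++se_j$ for some $s\in\R$. Choose a neighborhood $U$ of $a$ such that $\pi_j(U)$ is contained in $O_j^++se_j$ and has positive Euclidean distance from $O_j^+$. By \eqref{triang}, $\G$ acts on $\R^j$, and this action commutes with translations along $e_j$. Since $O_j^+\cdot S\subset O_j^+$, we obtain
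$$
\pi_j\big(\delta_\lambda(U\cdot S)\big)\subset O_j^++\lambda^{w_j}se_j .
$$
For small $\lambda$ the right hand side misses $\pi_j(U)$.

Now repeat the argument with $O^-$ and $S^{-1}$, shrinking $U$. We get $U\cap(\delta_\lambda U)\cdot S^{-1}=\emptyset$ for small $\lambda$. This is equivalent to $U\cap\delta_{1/\lambda}(U\cdot S)=\emptyset$.
\end{proof}

Set $W=U\cdot S$ and
$$
C=\bigcap_{k\ge1}\ \bigcup_{|\log\lambda|\ge k}\delta_\lambda W.
$$
Then $C$ is a monotone Borel cone, disjoint from $U$.

\begin{lemma}\label{ratio}
Let $A\subset W$ be a monotone Borel set.
\begin{itemize}
\item[(1)] If every $E\in\cR(p,\nu)$ has a volume density at $p$, then $|A\setminus C|=0$.
\item[(2)] If \eqref{density} exists for every $E\in\cR(p,\nu)$, then $\mu_{C\cup A}(\wh B_R)=\mu_C(\wh B_R)$ for all $R>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ have constant normal $\nu$. In case (1), say that $F$ has ratio $\theta$ if $|F\cap\wh B_R|=\theta R^Q$ for all $R$. In case (2), say so if $\mu_F(\wh B_R)=\theta R^{Q-1}$ for all $R$. By monotonicity in $R$, it suffices to check this outside a countable set of radii. Hence, if $F_k$ has ratio $\theta_k$ and $F_k\to F$, then the $\theta_k$ converge and $F$ has ratio $\lim\theta_k$.

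For $\Lambda>1$ consider the monotone set
$$
F_\Lambda=C\cup\bigcup_{k\in\mathbb Z}\delta_{\Lambda^k}A .
$$
It has a ratio. This is trivial if it is negligible or has full measure. Otherwise it follows from Lemma~\ref{real}, Proposition~\ref{agm} and our assumption.

A point outside $C$ lies in no $\delta_\lambda A$ with $|\log\lambda|$ large. Hence $F_\Lambda\to C\cup A$ as $\Lambda\to\infty$, and so $C\cup A$ has a ratio $\theta$. For the same reason $\delta_\lambda(C\cup A)\to C$ as $\lambda\to\infty$. Thus $C$ has the same ratio $\theta$, which proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
The set $W\setminus C$ contains the nonempty open set $W\cap U$. So the conclusion of Lemma~\ref{ratio}(1) fails for $A=W$.
\end{proof}

\subsection{The perimeter density when the tangent cone is a Carnot group}\label{sec:dens}

\begin{proof}[Proof of the second part of Theorem~\ref{main}]
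The implication (i)$\Rightarrow$(ii) follows from Corollary~\ref{flat} and (b). Clearly (ii) implies (iii), and (iii) implies (iv) by (b) and (c). If the type is not III, then $\ol S=\ol{H_\nu}$, because $S^{\pm1}\subset H_{\pm\nu}$. In that case $\EE=\partial H_\nu$, and (i) holds by Proposition~\ref{edge}. It remains to show that (iv) is impossible in type III. Assume both, and keep the notation of Section~\ref{sec:sep}.

\emph{Step 1: an integral identity.} Let $\pi:\G\to\G/\EE$ be the projection, and set $\zeta_R=(R-\wh d(0,\cdot))_+$. This function is Lipschitz for $\wh d$, so $\wh X_\nu\zeta_R$ is bounded. Lemma~\ref{ratio}(2) and an integration by parts give
$$
\int_{A\setminus C}\wh X_\nu\zeta_R\,dz=0\qquad\text{for }A=W\cap g_1S\cap\dots\cap g_lS,\quad l\ge0,\quad g_i\in\G.
$$
The sets $gS$ are unions of cosets of $\EE$. As $g$ ranges in a countable dense set, they separate these cosets. Indeed, if $a^{-1}b\notin\ol S$ and $g\in aS^{-1}$ is close to $a$, then $a\in gS$ and $b\notin gS$. Hence their projections generate the Borel $\sigma$-algebra of $\G/\EE$, by \cite[Corollary~15.2]{K}. It follows that the finite signed measure $\pi_\#(\Id_{W\setminus C}\wh X_\nu\zeta_R\,dz)$ vanishes.

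The set $\Omega=US\cap US^{-1}$ is open, nonempty, and a union of cosets. It lies in $W\setminus C$, because $C$ is monotone and misses $U$. Therefore
\begin{equation}\label{ident}
\int_\G\zeta_R\,\wh X_\nu(\phi\circ\pi)\,dz=0\qquad\text{for all }\phi\in C^1_c(\pi(\Omega)),\ R>0.
\end{equation}

\emph{Step 2: a unique minimum point.} Let $K\subset\pi(\Omega)\setminus\{\pi(0)\}$ be compact with nonempty interior. Take a smooth $\Psi\ge0$ on $\G/\EE$ which vanishes at a fixed interior point of $K$ and equals a large constant outside $K$. Then
$$
J=\tfrac12\wh d(0,\cdot)^2+\Psi\circ\pi
$$
has a minimum point $a_0$, and $q_0=\pi(a_0)$ satisfies $\{\Psi\le\Psi(q_0)+1\}\subset K$. Add to $\Psi$ a smooth nonnegative function vanishing only at $q_0$. Then all minimum points of $J$ project to $q_0$.

Let $a$ be a minimum point, and let $\gamma:[0,1]\to\G$ be a geodesic from $0$ to $a$, with optimal control $u$. This control minimizes $\frac12\|u\|_{L^2}^2+\Psi(\pi(\gamma(1)))$ without constraints. The first variation gives
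$$
u_i(s)=-\xi(\Ad_{\gamma(s)}\wh X_i),\qquad\text{where}\quad\xi(Y)=\frac{d}{d\eps}\Big|_{\eps=0}\Psi(\exp(\eps Y)q_0).
$$
So $\gamma$ solves a smooth Cauchy problem which does not depend on $a$. Hence $a_0$ is the only minimum point. Moreover $u(1)=-\wh\XX(\Psi\circ\pi)(a_0)$ has norm $R_0=\wh d(0,a_0)>0$. Since $\wh X_c(\Psi\circ\pi)=0$ for $c\perp\nu$, we conclude that $\wh X_\nu(\Psi\circ\pi)(a_0)\ne0$.

\emph{Step 3: conclusion.} In \eqref{ident} take $R=R_0+\eps$ and $\phi=(\Psi(q_0)+\eps-\Psi)_+^2$. The integrand is continuous and does not vanish at $a_0$. It is supported in the compact set
$$
\{\wh d(0,\cdot)\le R_0+\eps\}\cap\{\Psi\circ\pi\le\Psi(q_0)+\eps\},
$$
which shrinks to $\{a_0\}$ as $\eps\downarrow0$. For small $\eps$ the integrand therefore does not change sign, and this contradicts \eqref{ident}.
\end{proof}

\subsection{Generic distributions}\label{sec:gen}

\begin{proof}[Proof of Theorem~\ref{generic}]
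Let $\cJ$ be the space of $1$-jets at a point of closed $2$-forms on $\R^m$. Its elements are pairs $(\omega,\eta)$, where $\omega$ is a $2$-form and $\eta$ is a trilinear form, skew in the last two variables and with zero cyclic sum. Thus $\dim\cJ=\binom m2+(m^3-m)/3$. We identify $\cE$ with the semialgebraic set $\{0\}\times\cE\subset\cJ$, which is invariant under nonzero scalars. Let $\kappa$ be its codimension.

The forms \eqref{engel} with $d=m-1$ constitute one orbit $\cE'$ of $GL_m(\R)$, which is dense in $\cE$. If $m\ge3$, such a form determines the common kernel of the $\beta_i$. It also determines $\alpha$ up to a factor, as the common divisor of the $\beta_i\wedge\alpha$. Once $\alpha$ is fixed, it determines $\sum\beta_i^2$. Hence $\dim\cE=2(m-1)+\binom m2$, and
$$
\kappa=\frac{m^3-m}3-2(m-1)\qquad(m\ge3).
$$
For $m=2$ every nonzero $\eta$ belongs to $\cE$, so $\kappa=1$. In all cases \eqref{range} is equivalent to $\kappa\ge2n-m$.

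Set $k=n-m$. In suitable coordinates $(u,v)\in\R^m\times\R^k$, a distribution is spanned by fields $X_a=\partial_{u_a}+\sum_iA_a^i(u,v)\partial_{v_i}$. We regard $A^i$ as a $1$-form in $u$ which depends on $v$. Define
$$
\Theta^i=\big(dv_i([X_a,X_b]),\ dv_i([X_a,[X_b,X_c]])\big)\in\cJ,\qquad i=1,\dots,k.
$$
A point carries an Engel covector if and only if $\sum\mu_i\Theta^i\in\cE$ for some $\mu\ne0$. We have $\cD^3\ne TM$ there if and only if $\sum\mu_i\Theta^i=0$ for some $\mu\ne0$.

(a) The $k$-tuples $(\Theta^i)$ satisfying one of these two conditions form a semialgebraic set of codimension at least $\kappa-(k-1)>n$. The polynomial map from the $2$-jet of $A$ to $(\Theta^i)$ is a submersion. To see this, vary only the pure $u$-derivatives of $A$ of orders one and two. The first component of $\Theta^i$ is $d_uA^i$ plus terms which stay fixed. The second is $\partial_ud_uA^i$ plus terms containing no pure $u$-derivative of order two.

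So the closure of the set of such $2$-jets is locally a finite union of submanifolds of codimension greater than $n$. By Thom's transversality theorem, an open dense set of distributions avoids it. These distributions have step at most 3 and no Engel covector at any point. We conclude by Proposition~\ref{step3} and Theorem~\ref{main}(b).

(b) Now $\kappa\le m+2k-1$. Given polynomial $1$-forms $\theta^0,\dots,\theta^{2k-1}$ on $\R^m$, set
$$
A^k=\theta^0+\sum_{i=1}^kv_i\theta^i,\qquad A^i=\theta^{k+i}\quad(i<k),
$$
and consider the distribution defined by $\eps A$. As $\eps\to0$, the map $\eps^{-1}\sum\mu_i\Theta^i(u,v)$ converges in $C^1_{\rm loc}$ to
$$
T(u,v,\mu)=\sum_i\mu_i\,(d_uA^i,\partial_ud_uA^i).
$$
We choose the $\theta^i$ so that $T$ meets $\cE'$ transversally at $(0,0,e_k)$.

Fix $\eta\in\cE'$. Let $\theta^0$ have only quadratic and cubic terms, the quadratic ones being such that $T(0,0,e_k)=(0,\eta)$. The derivative of $T$ in a direction $a\in\R^m$ has first component $\eta(a,\cdot,\cdot)$, which vanishes only on a line $\R a_0$. The second component of the derivative along $a_0$ can be prescribed by means of the cubic terms, since $\partial_{a_0}$ maps cubic forms onto quadratic forms. If $m\ge3$, then $\dim\cE<(m^3-m)/3$, so we can choose this component outside $T_\eta\cE'$. The $u$-derivatives of $T$ then span $m$ dimensions modulo $T_\eta\cE'$. If $m=2$, they already span the one-dimensional quotient. The derivatives in $v_1,\dots,v_k,\mu_1,\dots,\mu_{k-1}$ are the jets of $d\theta^1,\dots,d\theta^{2k-1}$, which are arbitrary. As $\kappa\le m+2k-1$, we can make $T$ transversal.

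A transversal intersection persists under $C^1$ perturbations. So, for small $\eps$, the distribution defined by $\eps A$ has an Engel covector near the origin, and so does every distribution $C^3$ close to it. This local model can be inserted in any distribution on $M$ by cutting off the coefficients $A$. We conclude by Proposition~\ref{step3} and Theorem~\ref{main}(c).
\end{proof}

\subsection{The size of the exceptional set}\label{sec:dim}

\begin{proof}[Proof of Theorem~\ref{dimension}]
Let $t:\G\to\R$ be the homomorphism with $\XX t=\nu$. Set $H=\{t>0\}$ and $\WW=\{t=0\}$. The measure $\mu_H$ gives mass proportional to $r^{Q-1}$ to balls of radius $r$ centered on $\WW$. We use it to count separated subsets of $\WW$. Implicit constants do not depend on the indices $j,k$ below.

\emph{Step 1: a model.} Choose $a\in H\setminus\ol S$, and then $b\in S^{-1}$ so close to the identity that $a\notin b\ol S$. The open set $bS$ contains the identity, so after dilating $a$ and $b$ we may assume $\ol B_2\subset bS$. The set
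$$
F=H\cap\big(bS\cup\{t>t(a)+1\}\big)
$$
is monotone. It equals $H$ in $B_2$, it differs from $H$ near $a$, and it contains $vS$ for every $v\in\WW\cap\ol B_1$.

The set $D=H\setminus F$ lies in a slab, so $|D\cap B_R|\lesssim R^{Q-1}$ for $R\ge1$. For $k\ge3$ pick $R_k\in(2^k,2^{k+1})$ at which $R\mapsto|D\cap B_R|$ has derivative $\lesssim R_k^{Q-2}$, and set $D_k=D\cap B_{R_k}$. For a Lipschitz function $\chi$ with values in $[0,1]$ we have
$$
\XX(\Id_H-\chi\Id_D)=\nu\big(\chi\mu_F+(1-\chi)\mu_H\big)-\Id_D\XX\chi .
$$
Let $\chi$ approximate $\Id_{B_{R_k}}$ radially. We find that $\XX\Id_{H\setminus D_k}$ is $\nu$ times a nonnegative measure, plus an error term of mass $\lesssim2^{-k}R_k^{Q-1}$ supported on $\partial B_{R_k}$.

\emph{Step 2: construction.} Set $r_3=1$ and $\rho_k=R_kr_k$, choosing $r_{k+1}$ inductively so small that
\begin{equation}\label{scales}
\rho_{k+1}\le r_k/8,\qquad(R_{k+1}R_{k+2}/r_k)^{Q-1}\le\log(1/r_{k+1}).
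\end{equation}
Let $N'_{k+1}$ be a maximal $4\rho_{k+1}$-separated subset of $\WW\cap B_{r_k/2}$. Then $\#N'_{k+1}\gtrsim(r_k/\rho_{k+1})^{Q-1}$. Put $N_3=\{0\}$ and $N_{k+1}=N_kN'_{k+1}$, so that $N_k$ is $4\rho_k$-separated. Define
$$
E^k=H\setminus\bigcup_{j\le k}\bigcup_{w\in N_j}w\,\delta_{r_j}D_j,\qquad E=\bigcap_kE^k,\qquad\Sigma=\bigcap_k\bigcup_{w\in N_k}\ol B_{r_k}(w)\subset\WW.
$$
By induction, for $w\in N_k$ the set $E^k$ equals $w\,\delta_{r_k}F$ in $B_{\rho_k}(w)$. In particular it equals $H$ in $B_{r_k}(w)$, where the next modifications take place. Since $\#N_j\lesssim\rho_j^{1-Q}$, Step 1 gives in the limit
$$
\XX\Id_E=\nu\mu+\tau,\qquad\mu\ge0,\qquad\tau=\sum_j\sum_{w\in N_j}\tau_{j,w}.
$$
Here $\tau_{j,w}$ is supported on $\partial B_{\rho_j}(w)$ and has mass $\lesssim2^{-j}\rho_j^{Q-1}$. So $E$ has locally finite perimeter, and $P_E-D_{X_\nu}\Id_E\le2|\tau|$.

\emph{Step 3: the points of $\Sigma$.} Let $p\in\Sigma$, and write $p=w_k\delta_{r_k}v_k$ with $w_k\in N_k$ and $v_k\in\WW\cap\ol B_1$. If $\rho_{k+1}/2<r\le\rho_k/2$, then $B_r(p)\subset B_{\rho_k}(w_k)$. For each $j>k$, the ball $B_r(p)$ meets $\lesssim(r/\rho_j)^{Q-1}$ of the balls $\ol B_{\rho_j}(w)$ with $w\in N_j$. Hence
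\begin{equation}\label{small}
|\tau|(B_r(p))\lesssim2^{-k}r^{Q-1},\qquad|(E\,\triangle\,w_k\delta_{r_k}F)\cap B_r(p)|\lesssim2^{-k}r^Q.
\end{equation}
The first estimate gives the last condition in \eqref{red}. Testing $D_{X_\nu}\Id_E$ with a cutoff function, it also gives $P_E(B_r(p))\lesssim r^{Q-1}$. The second estimate gives the volume bound, since $pS\subset w_k\delta_{r_k}F\subset H$. Thus $E\in\cR(p,\nu)$.

By \eqref{small}, a subsequence of $\delta_{1/r_k}(p^{-1}E)$ converges to $v^{-1}F$ for some $v\in\WW\cap\ol B_1$. This set agrees with $H$ near the origin, and differs from $H$ on an open set. It is therefore not equivalent to a cone, and the blow-up at $p$ cannot converge.

\emph{Step 4: dimension.} Consider the probability measure on $\Sigma$ which gives equal mass to the balls $\ol B_{r_k}(w)$, $w\in N_k$, for each $k$. Let $r_{k+1}\le r<r_k$ with $k\ge4$. A ball of radius $r$ meets $\lesssim(r/r_{k+1})^{Q-1}$ balls of generation $k+1$, each of mass at most $(\#N'_k\,\#N'_{k+1})^{-1}$. By \eqref{scales}, its mass is
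$$
\lesssim(R_kR_{k+1}\,r/r_{k-1})^{Q-1}\le r^{Q-1}\log(1/r).
$$
The mass distribution principle gives $\dim\Sigma\ge Q-1$. Equality holds because $\Sigma\subset\WW$.
\end{proof}

\end{document}
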